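\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym},0}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Shear-dependent Navier--Stokes without Lipschitz truncation]{The variational approach to shear-dependent Navier--Stokes flows without Lipschitz truncation}
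\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lienstromberg, Schiffer and Schubert showed that minimisers of stabilised Weighted Inertia-Dissipation-Energy (WIDE) functionals on the torus converge, along a subsequence, to a Leray--Hopf solution of the non-Newtonian Navier--Stokes system for every growth exponent $p>\frac{2d}{d+2}$. Their proof rests on an elliptic-parabolic solenoidal Lipschitz truncation. We give a short, self-contained proof that needs no such construction. We test the equation with the solution of a linear Stokes-type problem with constant coefficients. This gives an energy inequality on measurable subsets of space-time, which is enough for Minty's trick. We also correct two function spaces in the original statement, and show by examples that corrections are needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Aim of the paper. }
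We consider an incompressible fluid with shear-dependent viscosity on the torus $\T_d$, $d\geq2$. Its velocity $u$ and pressure $\varpi$ solve
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=-\nabla\varpi+\diverg DW(\epsilon(u)),& t>0,\ x\in\T_d,\\
\diverg u=0,& t>0,\ x\in\T_d,\\
u(0,x)=u^0(x),& x\in\T_d.
\end{cases}
\end{equation}
Here $\epsilon(u)=\frac12(\nabla u+\nabla u^T)$, and $W$ is a convex potential of $p$-growth, for instance the power law $W(\epsilon)=\frac1p|\epsilon|^p$. Lienstromberg, Schiffer and Schubert \cite{LSS} obtained Leray--Hopf solutions of \eqref{eq:NS} as limits of minimisers of space-time functionals. Our aim is a simpler proof of their theorem.

\bigskip
\noindent\textbf{The variational formulation and the main result. }
The functionals in question are the stabilised WIDE functionals
\begin{equation}\label{eq:I}
I_\eta(u)=\int_0^\infty\!\!\int_{\T_d}e^{-t/\eta}\Bigl(\tfrac12|\partial_tu+(u\cdot\nabla)u|^2+\tfrac1\eta W(\epsilon(u))+\tfrac{C_4}{4}|\nabla u|^4\Bigr)\dd x\dd t,\qquad\eta>0.
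\end{equation}
They are minimised over solenoidal fields whose initial value approximates $u^0$. Leaving the function spaces to Section \ref{sec:setup}, the result reads as follows.

\begin{thmintro}[cf.\ Theorem \ref{thm:main}]\label{thm:intro}
If $p>\frac{2d}{d+2}$, then every $I_\eta$ attains its minimum. Every sequence of minimisers $u_\eta$ with $\eta\to0$ has a subsequence whose weak limit is a Leray--Hopf solution of \eqref{eq:NS}.
\end{thmintro}

The difficulty lies in identifying the weak limit $\chi$ of $DW(\epsilon(u_\eta))$. For $p<\frac{3d+2}{d+2}$ the limit velocity need not be an admissible test function in its own equation, so the usual monotonicity argument is not available.

\bigskip
\noindent\textbf{The result in the context of earlier work. }
The existence theory for $p\geq\frac{3d+2}{d+2}$ is due to Ladyzhenskaya \cite{Lady} and Lions \cite{Lions}. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$ by Lipschitz truncation, cf.\ \cite{AF84,KL,FMS,DMS}. Breit, Diening and Schwarzacher \cite{BDS} shortened that proof by making the truncation solenoidal. Schiffer and Xylander \cite{SX} gave another existence proof, based on $\mathcal A$-quasiconvexity for parabolic constraints, which still uses the idea of Lipschitz truncation indirectly.

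For WIDE functionals, cf.\ \cite{MO08}, convergence of minimisers was proved by Ortiz, Schmidt and Stefanelli \cite{OSS} in the Newtonian case, and by Bathory and Stefanelli \cite{BS22} for $d=3$ and $p\geq\frac{11}5$. To our knowledge, the only previous proof in the full range is that of \cite{LSS}. Since the Euler--Lagrange equation contains the term $\eta\partial_t^2u_\eta$, that proof needs a new truncation. It is built from a vector potential, two maximal operators, and a Whitney cover whose cubes are elliptic at small scales and parabolic at large ones.

\bigskip
\noindent\textbf{An energy inequality on measurable sets. }
A suitable difference $w$ between $u_\eta$ and its limit solves, up to a pressure,
\[
\partial_tw-\eta\partial_t^2w=\diverg\sigma+h .
\]
Here $\sigma$ is the difference of the stresses, and $h$ is small, but only in a space with integrability close to $1$. If $h=0$, testing formally with $w$ gives $\int\sigma:\nabla w\leq0$. For any $\nu>0$ this is equivalent to
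\[
\|\nu\nabla w+\sigma\|_{L_2}\leq\|\nu\nabla w-\sigma\|_{L_2}.
\]
In this form the inequality can be localised. The field $\nu\nabla w+\sigma$ is the image of $\nu\nabla w-\sigma$ under a Fourier multiplier which is a contraction on $L_2$ and is bounded on $L_r$, uniformly in $\nu$ and $\eta$. We use the first property on a measurable set $G$ and the second on its complement. This bounds $\int_G\sigma:\nabla w$ by an error term. The geometry of $G$ plays no role, so $G$ may be a sublevel set of $|\nabla w|^p+|\sigma|^{p'}$, and a good choice of the level and of $\nu$ makes the error small. This argument replaces Sections 4 and 6 of \cite{LSS}. Its one tool from harmonic analysis is the Marcinkiewicz multiplier theorem.

Several ingredients are borrowed. The variables $\nu\nabla w\pm\sigma$ and the final monotonicity argument are Minty's \cite{Minty}. Iwaniec and Sbordone \cite{IS} built test functions for elliptic problems by applying a singular integral to a nonlinear function of the gradient. Cutting off a field and then projecting it is the method of \cite{FMP,FM}. Multipliers adapted to parabolic constraints are used in \cite{MM,SX}. Our choice of $\nu$ is the intrinsic scaling of \cite{DiB,KL}, and selecting a level by a pigeonhole argument is familiar from \cite{DMS,BDS}. Section \ref{sec:approx} follows the scheme of \cite{OSS,BS22,LSS}, including the test function for the energy inequality and the integration of the Euler--Lagrange equation against an exponential kernel. All of it is proved here.

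\bigskip
\noindent\textbf{Outline of the paper. }
Section \ref{sec:setup} contains the setting and the precise theorem. In Section \ref{sec:approx} we construct minimisers, estimate them and extract a limit. In Section \ref{sec:proof} we deduce the theorem from a compensated compactness lemma, which is proved in Section \ref{sec:lemma}. Section \ref{sec:examples} is not part of the proof. It explains why our statement differs in two places from the one printed in \cite{LSS}.

\section{Functional setting and statement of the main result}\label{sec:setup}

\subsection{Function spaces and the potential $W$}
Let $\T_d=\R^d/\Z^d$ and $Q_T=(0,T)\times\T_d$. A prime on an exponent denotes the dual exponent. We fix $\frac{2d}{d+2}<p<\infty$ and put $q=p'$ and $p\wedge q=\min\{p,q\}$.

For $1<\rho<\infty$, let $V^1_\rho$ be the space of solenoidal fields in $W^1_\rho(\T_d;\R^d)$ with zero mean, normed by $\|\nabla v\|_{L_\rho}$. By Korn's inequality, $\|\epsilon(v)\|_{L_\rho}$ is an equivalent norm. Let $V^0_2$ be the space of solenoidal $L_2$-fields with zero mean. Velocities have zero mean in \cite{LSS} as well. Omitting constant test functions makes no difference, since all terms of \eqref{eq:NS} annihilate them. The bracket $\langle\cdot,\cdot\rangle$ denotes the spatial $L_2$-product and the dual pairings extending it.

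We use the exponents
\[
\gamma=\max\{p,4\},\qquad
\beta=\max\Bigl\{p,\frac{dp}{dp+2p-2d}\Bigr\},\qquad
s=\max\Bigl\{\gamma,\frac{2dp}{dp+2p-2d}\Bigr\}.
\]
As $\frac{dp+2p-2d}{2dp}=\frac12-(\frac1p-\frac1d)>0$, the space $V^1_p$ embeds compactly into $V^0_2$, and continuously into $L_{2\beta'}$ and $L_{2s/(s-2)}$. Hence
\begin{equation}\label{eq:sobolev}
\|v\otimes v\|_{L_{\beta'}}\leq C\|v\|_{V^1_p}^2,\qquad
\|v\otimes v\|_{L_{s'}}\leq C\|v\|_{L_2}\|v\|_{V^1_p}.
\end{equation}
If $C_P$ denotes the Poincar\'e constant in $L_4$, then
\begin{equation}\label{eq:poincare}
\|(v\cdot\nabla)w\|_{L_2}\leq C_P\|\nabla v\|_{L_4}\|\nabla w\|_{L_4},\qquad v,w\in V^1_4.
\end{equation}

The potential $W\colon\Sym\to[0,\infty)$ is defined on symmetric trace-free matrices, and $DW$ takes values in the same space. As in \cite{LSS}, we assume that, for some $c,C>0$,
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W$ is of class $C^1$;
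\item\label{W2} $W$ is convex, so that $DW$ is monotone;
\item\label{W3} $c|\epsilon|^p-C\leq W(\epsilon)\leq C(1+|\epsilon|^p)$;
\item\label{W4} $DW(\epsilon):\epsilon\geq\max\{c|\epsilon|^p-C,0\}$ and $|DW(\epsilon)|\leq C(1+|\epsilon|^{p-1})$.
\end{enumerate}
These conditions allow $W$ to vanish near the origin. For integrability up to $t=\infty$, and for nothing else, we use the condition
\begin{enumerate}[label=(W\arabic*),start=5]
\item\label{W5} there are $c>0$ and $k<p+2$ such that $DW(\epsilon):\epsilon\geq c|\epsilon|^k$ for $|\epsilon|\leq1$.
\end{enumerate}
It holds for all the examples in \cite{LSS}: with $k=p$ for power-law fluids, and with $k=2$ for Newtonian and Ellis fluids.

\subsection{Leray--Hopf solutions}
Fix $u^0\in V^0_2$ and write $E[u](t)=\frac12\|u(t)\|_{L_2}^2$.

\begin{definition}\label{def:LH}
Let $u\in L_\infty((0,\infty);L_2)$ satisfy $u\in L_p((0,T);V^1_p)$ and $\partial_tu\in L_1((0,T);(V^1_s)')$ for all $T<\infty$. Then $u$ is a \textbf{Leray--Hopf solution} of \eqref{eq:NS} if
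\begin{enumerate}[label=(\roman*)]
\item $\partial_tu+\diverg(u\otimes u)=\diverg DW(\epsilon(u))$ holds in $(V^1_\beta)'$ for almost every $t>0$;
\item $u$ is weakly continuous in $L_2$ on $[0,\infty)$, and $u(0)=u^0$;
\item for every $T>0$,
\begin{equation}\label{eq:LHenergy}
E[u](T)+\int_{Q_T}DW(\epsilon(u)):\epsilon(u)\leq\tfrac12\|u^0\|_{L_2}^2 .
\end{equation}
\end{enumerate}
\end{definition}

\subsection{The WIDE functional}
Let $C_4\geq\frac12(C_P^2+1)$, which includes the range $C_4\geq\frac12(9C_P^2+1)$ of \cite{LSS}. Let $u^0_\eta\in V^1_\gamma$ be any family with
\begin{equation}\label{eq:data}
u^0_\eta\to u^0\ \text{ in }L_2\ \text{ as }\eta\to0,\qquad
\|\nabla u^0_\eta\|_{L_p}^p+\|\nabla u^0_\eta\|_{L_4}^4\leq C_0\eta^{-1}.
\end{equation}
The class $U_\eta$ consists of all $u\colon(0,\infty)\to V^1_\gamma$ with
\begin{equation}\label{eq:U}
\int_0^\infty e^{-t/\eta}\bigl(\|\partial_tu\|_{L_2}^2+\|\nabla u\|_{L_p}^p+\|\nabla u\|_{L_4}^4\bigr)\dd t<\infty
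\end{equation}
and $u(0)=u^0_\eta$. Its tangent space $TU_\eta$ is defined in the same way with initial value $0$. By \eqref{eq:poincare} and \ref{W3}, the functional \eqref{eq:I} is finite on $U_\eta$.

\subsection{Main result}

\begin{theorem}[Main result]\label{thm:main}
Let $p>\frac{2d}{d+2}$ and assume \ref{W1}--\ref{W4}. Then $I_\eta$ has a minimiser in $U_\eta$ for every $\eta>0$. For every sequence of minimisers $u_\eta$ with $\eta\to0$ there are a subsequence and a Leray--Hopf solution $u$ of \eqref{eq:NS} such that, for all $T<\infty$,
\begin{align}
u_\eta&\weakto u&&\text{in }L_p((0,T);V^1_p),\label{eq:conv1}\\
\partial_tu_\eta&\weakto\partial_tu&&\text{in }L_{p\wedge q}((0,T);(V^1_s)'),\label{eq:conv2}\\
\partial_tu_\eta+\diverg(u_\eta\otimes u_\eta)&\weakto\partial_tu+\diverg(u\otimes u)&&\text{in }L_{p\wedge q}((0,T);(V^1_\gamma)').\label{eq:conv3}
\end{align}
If \ref{W5} holds, then $u\in L_p((0,\infty);V^1_p)$ and \eqref{eq:conv1} holds for $T=\infty$ as well.
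\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 2.7]{LSS}}]\label{rem:compare}
The statement printed in \cite{LSS} claims more in two places, and both claims fail in general.
\begin{enumerate}[label=(\roman*)]
\item It asserts \eqref{eq:conv1} for $T=\infty$ under \ref{W1}--\ref{W4} alone, and global integrability is part of the notion of solution there. Example \ref{ex:time} refutes this. The proof of the global bound in \cite[Proposition 3.7]{LSS} tacitly uses $DW(\epsilon):\epsilon\geq c|\epsilon|^p$, which is a special case of \ref{W5}.
\item It has $\gamma$ in place of $s$ in \eqref{eq:conv2}. Example \ref{ex:gamma} refutes this. Our $s$ is the exponent, called $\tilde s$ there, for which the convergence is actually proved in \cite[Proposition 3.8 and Lemma 4.1]{LSS}. One has $s=\gamma$ whenever $p\geq\frac{4d}{d+4}$, and by \eqref{eq:conv3} the exponent $\gamma$ is correct for the material derivative for every $p$. We do not decide whether \eqref{eq:conv2} holds with $\gamma$ for smaller $p$ in low dimensions.
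\end{enumerate}
\end{remark}

\subsection{Two classical results}
Apart from basic facts on Sobolev spaces, we use the following two theorems.

\begin{theorem}[Aubin--Lions, {\cite[Corollary 4]{Simon}}]\label{thm:AL}
Let $X_1\hookrightarrow X\hookrightarrow X_0$ be Banach spaces, the first embedding being compact, and let $T<\infty$. A bounded subset of $L_p((0,T);X_1)$ whose time derivatives are bounded in $L_1((0,T);X_0)$ is relatively compact in $L_p((0,T);X)$.
\end{theorem}

\begin{theorem}[Marcinkiewicz, {\cite[Theorems 6.2.4 and 4.3.7]{Grafakos}}]\label{thm:Mar}
Let $1<\rho<\infty$, and let $m\in C^\infty(\R^n\setminus\{0\};\mathbb C)$ satisfy $|z^\alpha\partial^\alpha m(z)|\leq M$ for all multi-indices with $|\alpha|\leq n$. On a product of $n$ circles, consider the operator that removes the mean and multiplies the Fourier coefficient at each frequency $z\neq0$ by $m(z)$. Its norm on $L_\rho$ is at most $C(n,\rho)M$.
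\end{theorem}

The lengths of the circles do not matter, because the hypothesis is invariant under dilations of the individual variables.

\section{Properties of the minimisers}\label{sec:approx}

\subsection{Existence and the Euler--Lagrange equation}
For $u_\eta\in U_\eta$ we write
\[
a_\eta=\partial_tu_\eta+(u_\eta\cdot\nabla)u_\eta,\qquad S_\eta=DW(\epsilon(u_\eta)),
\]
and we define $R_\eta(t)\in(V^1_4)'$ by
\[
\langle R_\eta,\phi\rangle=\eta\langle a_\eta,(u_\eta\cdot\nabla)\phi+(\phi\cdot\nabla)u_\eta\rangle+\eta C_4\langle|\nabla u_\eta|^2\nabla u_\eta,\nabla\phi\rangle .
\]

\begin{proposition}[Existence of minimisers]\label{prop:ex}
The functional $I_\eta$ has a minimiser in $U_\eta$. Every minimiser $u_\eta$ satisfies $I_\eta(u_\eta)\leq C(1+\eta^{-1})$ and
\begin{equation}\label{eq:EL}
\int_0^\infty e^{-t/\eta}\bigl(\eta\langle a_\eta,\partial_t\phi\rangle+\langle S_\eta,\nabla\phi\rangle+\langle R_\eta,\phi\rangle\bigr)\dd t=0,\qquad\phi\in TU_\eta .
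\end{equation}
\end{proposition}

\begin{proof}
The competitor $u(t)\equiv u^0_\eta$ gives $\inf I_\eta\leq C(1+\eta^{-1})$, by \eqref{eq:poincare}, \eqref{eq:data} and \ref{W3}.

By \eqref{eq:poincare}, \ref{W3} and Korn's inequality, the integral \eqref{eq:U} is bounded along a minimising sequence $u_j$. So a subsequence converges weakly in the corresponding weighted spaces to some $u_\eta\in U_\eta$. By Rellich's theorem it converges strongly in $L_2(Q_T)$ for all $T<\infty$. Therefore $(u_j\cdot\nabla)u_j=\diverg(u_j\otimes u_j)$ tends to $(u_\eta\cdot\nabla)u_\eta$ in distributions. By \eqref{eq:poincare} it also converges weakly in the weighted $L_2$-space. The integrand of $I_\eta$ is convex in the pair $(\partial_tu+(u\cdot\nabla)u,\nabla u)$, so $u_\eta$ is a minimiser.

Finally, \eqref{eq:EL} says that the derivative of $\delta\mapsto\eta I_\eta(u_\eta+\delta\phi)$ vanishes at $0$. Differentiation under the integral is justified by \eqref{eq:poincare} and \ref{W4}.
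\end{proof}

\subsection{Energy inequality and a-priori bounds}
From now on $\eta$ runs through a null sequence in $(0,1]$, and $u_\eta$ is a minimiser of $I_\eta$. In this section the constants $C$ depend neither on $\eta$ nor on $T$. Put
\[
D_\eta(t)=\langle S_\eta,\epsilon(u_\eta)\rangle\geq0,\qquad N_\eta(t)=\eta\|a_\eta\|_{L_2}^2+\eta\|\nabla u_\eta\|_{L_4}^4 .
\]

\begin{proposition}[Energy inequality and a-priori bounds]\label{prop:energy}
For $0\leq t_0\leq T<\infty$ we have
\begin{equation}\label{eq:energy}
E[u_\eta](T)+\int_{t_0}^T\bigl(1-e^{(t_0-t)/\eta}\bigr)\bigl(D_\eta+\tfrac12N_\eta\bigr)\dd t\leq E[u_\eta](t_0).
\end{equation}
Moreover,
\begin{gather}
\sup_{t\geq0}\|u_\eta(t)\|_{L_2}\leq C,\qquad
\|\nabla u_\eta\|_{L_p(Q_T)}^p+\|S_\eta\|_{L_q(Q_T)}^q\leq C(1+T),\label{eq:bound1}\\
\int_{Q_\infty}|a_\eta|^2+|\partial_tu_\eta|^2+|\nabla u_\eta|^4\leq C\eta^{-1},\qquad
\|R_\eta\|_{L_{4/3}((0,\infty);(V^1_4)')}\leq C\eta^{1/4}.\label{eq:bound2}
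\end{gather}
If \ref{W5} holds, then also $\|\nabla u_\eta\|_{L_p(Q_\infty)}\leq C$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Energy inequality. }
Insert $\phi=\psi u_\eta$ into \eqref{eq:EL}, where $\psi(t)=(e^{(t\wedge T)/\eta}-e^{t_0/\eta})_+$. We have $\eta e^{-t/\eta}\psi'=1_{(t_0,T)}$. Also $\langle a_\eta,u_\eta\rangle=\frac{\mathrm d}{\mathrm dt}E[u_\eta]$, because $u_\eta$ is solenoidal. Hence
\[
E[u_\eta](t_0)-E[u_\eta](T)=\int_0^\infty e^{-t/\eta}\psi\,\Bigl[D_\eta+\eta\langle a_\eta,a_\eta+(u_\eta\cdot\nabla)u_\eta\rangle+\eta C_4\|\nabla u_\eta\|_{L_4}^4\Bigr]\dd t .
\]
By Young's inequality, \eqref{eq:poincare} and the choice of $C_4$, the square bracket is at least $D_\eta+\frac12N_\eta\geq0$. Dropping the integral over $(T,\infty)$ gives \eqref{eq:energy}.

\smallskip
\noindent\textbf{Step 2: A-priori bounds. }
With $t_0=0$, inequality \eqref{eq:energy} bounds $E[u_\eta]$ and $\int_\eta^\infty(D_\eta+N_\eta)\dd t$. On the remaining interval,
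\[
\int_0^\eta\Bigl(N_\eta+\int_{\T_d}W(\epsilon(u_\eta))\dd x\Bigr)\dd t\leq C\eta I_\eta(u_\eta)\leq C .
\]
Now \ref{W3}, \ref{W4} and Korn's inequality give \eqref{eq:bound1}. We also get $\int_0^\infty N_\eta\dd t\leq C$. This implies \eqref{eq:bound2}, since by \eqref{eq:poincare}
\[
\eta\|\partial_tu_\eta\|_{L_2}^2\leq CN_\eta,\qquad
\|R_\eta\|_{(V^1_4)'}\leq C\eta\bigl(\|a_\eta\|_{L_2}\|\nabla u_\eta\|_{L_4}+\|\nabla u_\eta\|_{L_4}^3\bigr)\leq C\eta^{1/4}N_\eta^{3/4}.
\]

\smallskip
\noindent\textbf{Step 3: Large times. }
Assume \ref{W5}, without loss of generality with $k\geq p$. For $|\epsilon|\geq1$, monotonicity gives $DW(\epsilon):\epsilon\geq c$, and then \ref{W4} gives $|\epsilon|^p\leq C\,DW(\epsilon):\epsilon$. Hence
\begin{equation}\label{eq:theta}
|\epsilon|^p\leq\theta^p+C\theta^{p-k}DW(\epsilon):\epsilon\qquad\text{for all }\epsilon\text{ and all }0<\theta\leq1 .
\end{equation}
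Let $y(t)=\|\epsilon(u_\eta(t))\|_{L_p}^p$ and $\Phi(t)=\int_t^\infty D_\eta$. For almost every $t\geq1$, inequality \eqref{eq:energy} with $t_0=t-1$ shows that
\[
\Phi(t)\leq2E[u_\eta](t-1)\leq C\min\{1,y(t-1)^{2/p}\}.
\]
Where $\Phi(t)>0$, we integrate \eqref{eq:theta} over $\T_d$ with $\theta=\delta\Phi(t)^{1/2}$ and a small fixed $\delta>0$. This gives
\[
y(t)\leq\tfrac12y(t-1)-C\Phi(t)^{(p-k)/2}\Phi'(t).
\]
Where $\Phi=0$, we have $y=0$ almost everywhere. Since $\frac{p-k}2>-1$, integration yields $\int_1^Ty\leq\frac12\int_0^Ty+C$. Thus $\int_0^Ty\leq2\int_0^1y+C\leq C$.
\end{proof}

\subsection{The time derivative and the limit equation}
Let $X$ be a Banach space and $1\leq\rho<\infty$. Suppose that $\|f\|_{L_\rho((0,T);X)}\leq M(1+T)$ for all $T$. We define the forward average
\[
K_\eta f(t)=\int_0^\infty e^{-\tau}f(t+\eta\tau)\dd\tau=\frac1\eta\int_t^\infty e^{(t-\tau)/\eta}f(\tau)\dd\tau .
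\]
It satisfies
\begin{equation}\label{eq:K}
(1-\eta\partial_t)K_\eta f=f,\qquad
\|K_\eta f\|_{L_\rho((0,T);X)}\leq M(2+T),\qquad
K_\eta f\to f\ \text{ in }L_\rho((0,T);X).
\end{equation}
The identity follows by differentiating the second formula. The other two claims follow from the first formula by Minkowski's inequality, continuity of translations and dominated convergence.

We also fix an exponent $r$ with $1<r<p\wedge s'$. As $s\geq\max\{p,4\}$, we have $r<\min\{p,q,\frac43\}$ and $r'>s$.

\begin{proposition}[Compactness]\label{prop:limit}
There are a subsequence and functions $u\in L_\infty((0,\infty);L_2)$ and $\chi$ such that, for all $T<\infty$, the convergences \eqref{eq:conv1}--\eqref{eq:conv3} hold and
\begin{equation}\label{eq:strong}
u_\eta\to u\ \text{ in }L_2(Q_T),\qquad
u_\eta\otimes u_\eta\to u\otimes u\ \text{ in }L_r(Q_T),\qquad
S_\eta\weakto\chi\ \text{ in }L_q(Q_T).
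\end{equation}
The function $u$ is weakly continuous in $L_2$, and $u_\eta(t)\weakto u(t)$ in $L_2$ for every $t\geq0$. For almost every $t$,
\begin{equation}\label{eq:limit}
\partial_tu+\diverg(u\otimes u)=\diverg\chi\qquad\text{in }(V^1_s)'.
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi=e^{t/\eta}\zeta(t)v(x)$ in \eqref{eq:EL}, with $\zeta\in C_c^\infty((0,\infty))$ and $v\in V^1_\gamma$. This gives
\begin{equation}\label{eq:ELdual}
(1-\eta\partial_t)a_\eta=\diverg S_\eta-R_\eta
\end{equation}
in the sense of $(V^1_\gamma)'$-valued distributions. So $a_\eta-K_\eta(\diverg S_\eta-R_\eta)$ equals $e^{t/\eta}$ times a fixed element of $(V^1_\gamma)'$. By \eqref{eq:bound1}, \eqref{eq:bound2} and \eqref{eq:K}, its norm in $L_1((0,T);(V^1_\gamma)')$ grows at most polynomially in $T$. Hence
\[
a_\eta=K_\eta\diverg S_\eta-K_\eta R_\eta .
\]
The first term is bounded in $L_q((0,T);(V^1_p)')$. The convolution kernel of $K_\eta$ has $L_{4/3}$-norm at most $\eta^{-1/4}$. So Young's inequality and \eqref{eq:bound2} bound the second term in $L_2((0,\infty);(V^1_4)')$. Since $p\wedge q\leq2$, it follows that $a_\eta$ is bounded in $L_{p\wedge q}((0,T);(V^1_\gamma)')$. By \eqref{eq:sobolev} and \eqref{eq:bound1}, $u_\eta\otimes u_\eta$ is bounded in $L_p((0,T);L_{s'})$. Therefore $\partial_tu_\eta=a_\eta-\diverg(u_\eta\otimes u_\eta)$ is bounded in $L_{p\wedge q}((0,T);(V^1_s)')$.

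A diagonal subsequence now satisfies \eqref{eq:conv1}, \eqref{eq:conv2} and $S_\eta\weakto\chi$ for all $T$. Theorem \ref{thm:AL}, applied to $V^1_p\hookrightarrow V^0_2\hookrightarrow(V^1_s)'$, gives $u_\eta\to u$ in $L_p((0,T);L_2)$. By \eqref{eq:bound1} the convergence also holds in $L_2(Q_T)$. Thus $u_\eta\otimes u_\eta$ converges in $L_1(Q_T)$. Being bounded in $L_{p\wedge s'}(Q_T)$, it converges in $L_r(Q_T)$. This proves \eqref{eq:strong}. It also identifies the weak limit of $a_\eta$, which proves \eqref{eq:conv3}. As $\eta a_\eta$ and $R_\eta$ tend to zero by \eqref{eq:bound2}, equation \eqref{eq:limit} follows from \eqref{eq:ELdual}.

Finally, $u_\eta\weakto u$ in $W^1_{p\wedge q}((0,T);(V^1_s)')$, and this space embeds into $C([0,T];(V^1_s)')$. Together with the uniform bound on $\|u_\eta(t)\|_{L_2}$, this gives both the weak convergence at every time and the weak continuity of $u$.
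\end{proof}

\section{Compensated compactness \& the proof of the main theorem}\label{sec:proof}

\subsection{The compensated compactness statement}
Fix $T<\infty$ and write $Q=Q_T$. Let $\mathcal H=L_r((0,T);(V^1_{r'})')$. For $\eta\geq0$ we call a triple
\[
(w,\sigma,h)\in L_p((0,T);V^1_p)\times L_q(Q;\R^{d\times d})\times\mathcal H
\]
\emph{$\eta$-admissible} if all three functions vanish for $t$ near $0$ and near $T$, and
\begin{equation}\label{eq:lin}
\partial_tw-\eta\partial_t^2w=\diverg\sigma+h
\end{equation}
in the sense of $(V^1_{r'})'$-valued distributions on $(0,T)$. The next lemma is proved in Section \ref{sec:lemma}. The only property of $r$ that it needs is $1<r<p\wedge q$.

\begin{lemma}[Compensated compactness]\label{lem:key}
Let $(w_n,\sigma_n,h_n)$ be $\eta_n$-admissible, where the numbers $\eta_n\geq0$ are arbitrary. Suppose that $|\nabla w_n|^p+|\sigma_n|^q$ is bounded in $L_1(Q)$ and that $h_n\to0$ in $\mathcal H$. Then there are measurable sets $G_n\subset Q$ with
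\[
|Q\setminus G_n|\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\int_{G_n}\sigma_n:\nabla w_n\leq0 .
\]
\end{lemma}

\subsection{Identification of the viscous stress}

\begin{proposition}\label{prop:chi}
The limits in Proposition \ref{prop:limit} satisfy $\chi=DW(\epsilon(u))$ almost everywhere.
\end{proposition}

\begin{proof}
\textbf{Step 1: An admissible triple. }
We compare $u_\eta$ with $K_\eta u$, because $(\partial_t-\eta\partial_t^2)K_\eta u=\partial_tu$. The limit $u$ inherits the bounds \eqref{eq:bound1}, so \eqref{eq:K} shows that $K_\eta u\to u$ in $L_p((0,T);V^1_p)$ and in $L_2(Q)$. Put $v_\eta=u_\eta-K_\eta u$. Subtracting \eqref{eq:limit} from \eqref{eq:ELdual} gives
\begin{gather*}
\partial_tv_\eta-\eta\partial_t^2v_\eta=\diverg(S_\eta-\chi)+f_\eta,\\
f_\eta=\diverg\bigl(u\otimes u-u_\eta\otimes u_\eta+\eta\partial_t(u_\eta\otimes u_\eta)\bigr)-R_\eta .
\end{gather*}
By \eqref{eq:bound2},
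\[
\|\eta\partial_t(u_\eta\otimes u_\eta)\|_{L_{4/3}(Q)}\leq2\eta\|\partial_tu_\eta\|_{L_2(Q)}\|u_\eta\|_{L_4(Q)}\leq C\eta^{1/4}.
\]
Together with \eqref{eq:strong} and the bound on $R_\eta$, this shows that $f_\eta\to0$ in $\mathcal H$.

For $\zeta\in C_c^\infty((0,T))$, the triple
\[
w_\eta=\zeta v_\eta,\qquad\sigma_\eta=\zeta(S_\eta-\chi),\qquad
h_\eta=\zeta f_\eta+(\zeta'-\eta\zeta'')v_\eta-2\zeta'\eta\partial_tv_\eta
\]
is $\eta$-admissible. Both $v_\eta$ and $\eta\partial_tv_\eta=\eta\partial_tu_\eta-(K_\eta u-u)$ tend to zero in $L_2(Q)$. Hence $h_\eta\to0$ in $\mathcal H$. In view of \eqref{eq:bound1}, Lemma \ref{lem:key} applies. As $S_\eta-\chi$ is symmetric, we obtain sets $G_\eta$ with
\begin{equation}\label{eq:sign}
|Q\setminus G_\eta|\to0,\qquad\limsup_{\eta\to0}\int_{G_\eta}\zeta^2(S_\eta-\chi):\epsilon(v_\eta)\leq0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Minty's trick. }
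For $A\in L_p(Q;\Sym)$, monotonicity gives
\begin{equation}\label{eq:mono}
0\leq(S_\eta-DW(A)):(\epsilon(u_\eta)-A)=(S_\eta-\chi):\epsilon(v_\eta)+b_\eta,
\end{equation}
where
\[
b_\eta=(S_\eta-\chi):(\epsilon(K_\eta u)-A)+(\chi-DW(A)):(\epsilon(u_\eta)-A).
\]
Each of these two products pairs $L_q(Q)$ with $L_p(Q)$. In each, one factor converges weakly and the other strongly. The norm of the strongly convergent factor on $Q\setminus G_\eta$ tends to zero, so $\int_{Q\setminus G_\eta}|b_\eta|\to0$ by H\"older's inequality. Multiply \eqref{eq:mono} by $\zeta^2$, integrate over $G_\eta$ and use \eqref{eq:sign}. This yields
\[
0\leq\lim_{\eta\to0}\int_Q\zeta^2b_\eta=\int_Q\zeta^2(\chi-DW(A)):(\epsilon(u)-A).
\]
Take $A=\epsilon(u)-\delta B$ with $B\in L_\infty(Q;\Sym)$, divide by $\delta$ and let $\delta\searrow0$. By \ref{W1}, \ref{W4} and dominated convergence, $\int_Q\zeta^2(\chi-DW(\epsilon(u))):B\geq0$. Since $B$, $\zeta$ and $T$ are arbitrary, the claim follows.
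\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Minimisers exist by Proposition \ref{prop:ex}. Proposition \ref{prop:limit} gives \eqref{eq:conv1}--\eqref{eq:conv3}, the weak continuity of $u$, and $u(0)=\lim u^0_\eta=u^0$. By Proposition \ref{prop:chi}, equation \eqref{eq:limit} is the momentum equation. It holds in $(V^1_\beta)'$, since $u\otimes u$ and $DW(\epsilon(u))$ belong to $L_{\beta'}$ at almost every time, by \eqref{eq:sobolev} and \ref{W4}.

For the energy inequality we use monotonicity in the form
\[
S_\eta:\epsilon(u_\eta)\geq S_\eta:\epsilon(u)+DW(\epsilon(u)):(\epsilon(u_\eta)-\epsilon(u)).
\]
The weights $1-e^{-t/\eta}$ lie in $[0,1]$ and tend to $1$ pointwise. So the weak convergence of $S_\eta$ and $\epsilon(u_\eta)$ implies
\[
\liminf_{\eta\to0}\int_0^T(1-e^{-t/\eta})D_\eta\dd t\geq\int_{Q_T}DW(\epsilon(u)):\epsilon(u).
\]
As $u_\eta(T)\weakto u(T)$ and $u^0_\eta\to u^0$ in $L_2$, inequality \eqref{eq:LHenergy} follows from \eqref{eq:energy} with $t_0=0$.

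Under \ref{W5}, the sequence $u_\eta$ is bounded in $L_p((0,\infty);V^1_p)$ by Proposition \ref{prop:energy}. Hence \eqref{eq:conv1} extends to $T=\infty$.
\end{proof}

\section{The proof of the compensated compactness statement}\label{sec:lemma}

In this section we identify $Q$ with the torus $(\R/T\Z)\times\T_d$. Its frequencies are $(\tau,\xi)\in\frac{2\pi}{T}\Z\times2\pi\Z^d$. We use the conventions $(\nabla\phi)_{ij}=\partial_j\phi_i$ and $(\diverg F)_i=\sum_j\partial_jF_{ij}$. For $\xi\neq0$ let $\Pi(\xi)=\xi\otimes\xi/|\xi|^2$. Then $\id-\Pi$ is the symbol of the Leray projection $\mathbb P$.

\subsection{The test functions}

\begin{lemma}\label{lem:test}
Let $\eta\geq0$ and $\nu>0$, and let $F\colon Q\to\R^{d\times d}$ be a trigonometric polynomial. There is a trigonometric polynomial $\phi\colon Q\to\R^d$, solenoidal and with zero spatial mean, such that
\begin{equation}\label{eq:dual}
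-\partial_t\phi-\eta\partial_t^2\phi-\nu\Delta\phi=-\mathbb P\diverg F .
\end{equation}
It satisfies
\begin{equation}\label{eq:two}
\|2\nu\nabla\phi-F\|_{L_2(Q)}\leq\|F\|_{L_2(Q)},\qquad
\|\nu\nabla\phi\|_{L_{r'}(Q)}\leq C(d,r)\|F\|_{L_{r'}(Q)}.
\end{equation}
\end{lemma}

\begin{proof}
The symbol $\Lambda=-i\tau+\eta\tau^2+\nu|\xi|^2$ vanishes only at the origin. Set $\hat\phi=-i\Lambda^{-1}(\id-\Pi)\hat F\xi$ for $\xi\neq0$, and $\hat\phi=0$ for $\xi=0$. Then $\phi$ is real and solenoidal, has zero spatial mean, and solves \eqref{eq:dual}. Testing \eqref{eq:dual} with $\phi$ gives
\[
\eta\|\partial_t\phi\|_{L_2(Q)}^2+\nu\|\nabla\phi\|_{L_2(Q)}^2=\int_QF:\nabla\phi .
\]
Therefore $\|2\nu\nabla\phi-F\|_{L_2(Q)}^2=\|F\|_{L_2(Q)}^2-4\nu\eta\|\partial_t\phi\|_{L_2(Q)}^2$, which proves the first estimate.

For the second estimate, note that
\[
\nu\widehat{\nabla\phi}=m\,(\id-\Pi)\hat F\,\Pi\quad\text{for }\xi\neq0,\qquad m=\nu|\xi|^2/\Lambda .
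\]
The entries of $\Pi$ are smooth and homogeneous of degree zero. Theorem \ref{thm:Mar} on $\T_d$, applied at each fixed time, shows that they are multipliers on $L_{r'}(Q)$.

The symbol $\Lambda$ is the sum of the monomials $-i\tau,\ \eta\tau^2,\ \nu\xi_1^2,\dots,\nu\xi_d^2$, and each of them has modulus at most $|\Lambda|$. Let $m_1,\dots,m_{d+2}$ be their quotients by $\Lambda$, so that $|m_l|\leq1$. By the quotient rule, the operators $\tau\partial_\tau$ and $\xi_j\partial_{\xi_j}$ map each $m_l$ to a polynomial in $m_1,\dots,m_{d+2}$ whose coefficients do not depend on $\nu$ or $\eta$. Since $m=m_3+\dots+m_{d+2}$, every $z^\alpha\partial^\alpha m$ with $z=(\tau,\xi)$ is such a polynomial too. So Theorem \ref{thm:Mar} applies to $m$ with $M=M(d)$.
\end{proof}

\subsection{The energy inequality on a measurable set}

\begin{lemma}\label{lem:set}
Let $(w,\sigma,h)$ be $\eta$-admissible, let $\nu>0$, and put $Z=\nu|\nabla w|+|\sigma|$. For every measurable set $G\subset Q$ on which $Z$ is bounded,
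\begin{equation}\label{eq:set}
\nu\int_G\sigma:\nabla w\leq C(d,r)\bigl(\|Z\|_{L_r(Q\setminus G)}+\|h\|_{\mathcal H}\bigr)\|Z\|_{L_{r'}(G)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\nu\nabla w+\sigma$ and $Y=\nu\nabla w-\sigma$. Both belong to $L_r(Q)$. Let $F$ and $\phi$ be as in Lemma \ref{lem:test}. Since $w$, $\sigma$ and $h$ vanish near $t=0$ and $t=T$, we may test \eqref{eq:lin} with $\phi$:
\[
\int_Qw\cdot(-\partial_t\phi-\eta\partial_t^2\phi)+\int_Q\sigma:\nabla\phi=\int_0^T\langle h,\phi\rangle\dd t .
\]
By \eqref{eq:dual} and $\diverg w=0$, the first integral equals $\int_Q\nabla w:(F-\nu\nabla\phi)$. Hence
\[
\int_Q\nabla w:F=\int_QY:\nabla\phi+\int_0^T\langle h,\phi\rangle\dd t .
\]
As $X=2\nu\nabla w-Y$, this becomes
\[
\int_QX:F=\int_QY:(2\nu\nabla\phi-F)+2\int_0^T\langle h,\nu\phi\rangle\dd t .
\]
We apply the first estimate in \eqref{eq:two} to the integral over $G$. We apply the second to the integral over $Q\setminus G$ and to the term with $h$. This gives
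\[
\int_QX:F\leq\|Y\|_{L_2(G)}\|F\|_{L_2(Q)}+C\bigl(\|Y\|_{L_r(Q\setminus G)}+\|h\|_{\mathcal H}\bigr)\|F\|_{L_{r'}(Q)} .
\]
Since $r'>2$, both sides are continuous in $F\in L_{r'}(Q)$. By density of trigonometric polynomials we may therefore take $F=1_GX$. Young's inequality then yields
\[
\frac12\int_G\bigl(|X|^2-|Y|^2\bigr)\leq C\bigl(\|Y\|_{L_r(Q\setminus G)}+\|h\|_{\mathcal H}\bigr)\|X\|_{L_{r'}(G)} .
\]
This proves \eqref{eq:set}, because $|X|^2-|Y|^2=4\nu\,\sigma:\nabla w$ and $|X|,|Y|\leq Z$.
\end{proof}

\subsection{The choice of the sets}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $g_n=|\nabla w_n|^p+|\sigma_n|^q$ and $\kappa=r/(p\wedge q)<1$. For $\lambda\geq1$ we apply Lemma \ref{lem:set} with
\[
G=\{g_n\leq\lambda\},\qquad\nu=\lambda^{1/q-1/p}=\lambda^{2/q-1}.
\]
With this choice, $Z\leq\lambda^{1/q}\bigl((g_n/\lambda)^{1/p}+(g_n/\lambda)^{1/q}\bigr)$. Both $\frac1p$ and $\frac1q$ lie between $\frac1{r'}$ and $\frac\kappa r$. Therefore
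\[
Z\leq2\lambda^{1/q}(g_n/\lambda)^{1/r'}\ \text{ on }G,\qquad
Z\leq2\lambda^{1/q}(g_n/\lambda)^{\kappa/r}\ \text{ on }Q\setminus G .
\]
Set $\omega_n(\lambda)=\lambda^{1-\kappa}\int_{\{g_n>\lambda\}}g_n^\kappa$. As $g_n$ is bounded in $L_1(Q)$, we find
\[
\|Z\|_{L_{r'}(G)}\leq C\lambda^{1/q-1/r'},\qquad
\|Z\|_{L_r(Q\setminus G)}\leq2\lambda^{1/q-1/r}\omega_n(\lambda)^{1/r}.
\]
The product of these two powers of $\lambda$ is exactly $\nu$. Also $\nu^{-1}\lambda^{1/q-1/r'}=\lambda^{1/p-1/r'}\leq\lambda$. So \eqref{eq:set} gives
\begin{equation}\label{eq:level}
\int_{\{g_n\leq\lambda\}}\sigma_n:\nabla w_n\leq C\omega_n(\lambda)^{1/r}+C\lambda\|h_n\|_{\mathcal H},
\end{equation}
with $C$ independent of $n$ and $\lambda$. By Fubini's theorem,
\[
\int_0^\infty\omega_n(\lambda)\,\frac{\mathrm d\lambda}{\lambda}=\frac1{1-\kappa}\int_Qg_n\leq C .
\]
Choose $M_n\geq2$ with $M_n\to\infty$ and $M_n^2\|h_n\|_{\mathcal H}\to0$. By the last estimate there is $\lambda_n\in[M_n,M_n^2]$ with $\omega_n(\lambda_n)\leq C/\log M_n$. For $\lambda=\lambda_n$ the right-hand side of \eqref{eq:level} tends to zero. Finally, the sets $G_n=\{g_n\leq\lambda_n\}$ satisfy $|Q\setminus G_n|\leq C/M_n$ by Chebyshev's inequality.
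\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Remarks on the formulation of the main result}\label{sec:examples}

We give the two examples announced in Remark \ref{rem:compare}. Both use the standard weak-strong uniqueness argument. Let $u$ be a Leray--Hopf solution and $v$ a smooth solution with the same initial value. Test the equation for $u$ with $v$, and the equation for $v$ with $u-v$. Then \eqref{eq:LHenergy} and the monotonicity of $DW$ give
\[
\tfrac12\|(u-v)(T)\|_{L_2}^2\leq\int_0^T\|\nabla v\|_{L_\infty}\|u-v\|_{L_2}^2\dd t .
\]
Hence $u=v$ by Gronwall's lemma.

\begin{example}[Conditions \ref{W1}--\ref{W4} do not allow $T=\infty$]\label{ex:time}
The potential $W(\epsilon)=(|\epsilon|-1)_+^p$ satisfies \ref{W1}--\ref{W4}. The field $u^0=\frac1{2\pi}\sin(2\pi x_2)e_1$ has $|\epsilon(u^0)|<1$, so it is a smooth stationary solution of \eqref{eq:NS}. Thus every limit in Theorem \ref{thm:main} is $u(t)\equiv u^0$, which does not belong to $L_p((0,\infty);V^1_p)$.
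\end{example}

\begin{example}[The exponent $s$ cannot always be replaced by $\gamma$]\label{ex:gamma}
Let $d=10$, $p=2$ and $W(\epsilon)=|\epsilon|^2$. Then $\gamma=4$ and $\diverg DW(\epsilon(u))=\Delta u$. Write $x=(y,z,x_{10})$ with $y\in\T_8$. Choose $\theta_1,\theta_2\in C_c^\infty((-\frac12,\frac12)^8)$ such that $\int\theta_1=0$, $\theta_2\not\equiv0$, and $\theta_1=1$ near the support of $\theta_2$. For $n\in\N$ we regard $\theta_j(ny)$ as a single bump on $\T_8$. Put $A=n^{31/8}$, and let $f(t,y)$ and $g(t,y,z)$ solve
\begin{align*}
\partial_tf&=\Delta f,&f(0)&=A\theta_1(ny),\\
\partial_tg+f\partial_zg&=\Delta g,&g(0)&=A\theta_2(ny)\cos(2\pi nz).
\end{align*}
Then $v_n=fe_9+ge_{10}$ is a smooth solution of \eqref{eq:NS} with zero mean, and $\|v_n(0)\|_{L_2}^2\leq CA^2n^{-8}\to0$.

Let $t\leq n^{-3}$. On the support of $\theta_2(ny)$, all time derivatives of $f$ vanish at time $0$. Also $|\partial_t^4f|\leq CAn^8$. So Taylor's formula gives $|f-A|\leq CAn^{-4}\leq C$ on this support. The function $\bar g=A\theta_2(ny)\cos(2\pi n(z-At))$ therefore satisfies $|(\partial_t+f\partial_z-\Delta)\bar g|\leq CAn^2$. The maximum principle yields $|g-\bar g|\leq CA/n$. For $\psi=\theta_2(ny)\sin(2\pi n(z-At))$ we obtain
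\[
\|\psi e_{10}\|_{V^1_4}\leq\frac Cn,\qquad
\langle\partial_tv_n,\psi e_{10}\rangle=\int_{\T_{10}}g\,(f\partial_z\psi+\Delta\psi)\dd x=A^2n^{-7}\bigl(\pi\|\theta_2\|_{L_2}^2+O(n^{-1})\bigr).
\]
Hence, for large $n$,
\[
M_n\coloneqq\|\partial_tv_n\|_{L_2((0,1);(V^1_4)')}\geq cA^2n^{-6}n^{-3/2}=cn^{1/4}.
\]

Fix $n$ and use $v_n(0)$ as the initial value in $U_\eta$. For small $\eta$ the bound in \eqref{eq:data} holds with $C_0=1$. By Theorem \ref{thm:main} and weak-strong uniqueness, the minimisers converge to $v_n$ as $\eta\to0$. By weak lower semicontinuity there is $\eta_n>0$ such that, for $\eta\leq\eta_n$, this bound holds and every minimiser satisfies $\|\partial_tu_\eta\|_{L_2((0,1);(V^1_4)')}\geq M_n/2$. We may assume that $\eta_n\searrow0$.

Now let $u^0=0$, put $u^0_\eta=v_n(0)$ for $\eta_{n+1}<\eta\leq\eta_n$, and put $u^0_\eta=0$ for $\eta>\eta_1$. These data satisfy \eqref{eq:data}. By \eqref{eq:poincare} they also satisfy the bound $\|(u^0_\eta\cdot\nabla)u^0_\eta\|_{L_2}^2\leq C\eta^{-1}$ required in \cite{LSS}. But the norm of $\partial_tu_\eta$ in $L_2((0,1);(V^1_4)')$ tends to infinity as $\eta\to0$. So no subsequence converges weakly in that space.
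\end{example}

\end{document}
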